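\documentclass[11pt]{article}

\usepackage{tgpagella}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\PA}{\textnormal{PA}}
\newcommand{\KF}{\textnormal{KF}}
\newcommand{\FS}{\textnormal{FS}}
\newcommand{\CD}{\textnormal{CD}}
\newcommand{\CDp}{\textnormal{CD}^-_+}
\newcommand{\CT}{\textnormal{CT}}
\newcommand{\UTB}{\textnormal{UTB}}
\newcommand{\INT}{\textnormal{INT}}
\newcommand{\Coll}{\textnormal{Coll}}
\newcommand{\Con}{\textnormal{Con}}
\newcommand{\ACA}{\textnormal{ACA}_0}
\newcommand{\EA}{\textnormal{I}\Delta_0+\exp}
\newcommand{\SSy}{\textnormal{SSy}}
\newcommand{\Sent}{\textnormal{Sent}}
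\newcommand{\Cases}{\textnormal{Cases}}
\newcommand{\sh}{\textnormal{sh}}
\newcommand{\La}{\mathscr{L}}
\newcommand{\LPA}{\mathscr{L}_{\PA}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\val}[1]{{#1}^{\circ}}
\newcommand{\synt}[1]{\mathsf{#1}}
\newcommand{\res}{{\upharpoonright}}

\title{Classical determinate truth in every model of compositional truth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wcisło proved that $\CD^-$, the induction-free version of Fujimoto and Halbach's theory of determinate truth, is conservative over Peano Arithmetic. We show that every model of the typed compositional theory $\CT^-$, of any cardinality, expands to a model of $\CD^-$. Moreover, $\CD^-$ is feasibly reducible to $\PA$, and it stays conservative when unrestricted internal induction and full collection are added together. The expansion theorem is sharp in two ways. It fails if the determinateness predicate is required to be fully disquotational, and it fails if the model is only assumed to carry a partial inductive truth predicate.
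\end{abstract}

\section{Introduction}

An axiomatic theory of truth adds to a base theory, usually Peano Arithmetic $\PA$, a predicate $T$ together with axioms describing how truth behaves (see \cite{halbach}). The basic typed example is $\CT^-$, which postulates Tarski's clauses for arithmetical sentences and no new induction. It is conservative over $\PA$ by \cite{kkl}.

Fujimoto and Halbach \cite{fh} introduced an untyped theory $\CD$ in which Tarski's clauses for connectives and quantifiers hold for all sentences, while disquotation of $T$ is confined to the sentences falling under a second predicate $D$, read ``determinate.'' With full induction, it has the arithmetical strength of the Kripke--Feferman theory $\KF$. Wcisło \cite{wcislo_cd} confirmed their conjecture that the induction-free version $\CD^-$ is conservative over $\PA$, by expanding countable recursively saturated models.

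Conservative theories can still be compared more finely. One can ask which models of $\PA$ expand to them, as in \cite{lw}. One can ask which further principles they tolerate: $\CT^-$ remains conservative with internal induction and collection \cite{wcislo_coll}. Finally, one can ask whether they shorten proofs: $\CT^-$ and the induction-free versions $\KF^-$ and $\FS^-$ of the Kripke--Feferman and Friedman--Sheard theories are feasibly reducible to $\PA$ \cite{elw}.

In this note, we answer the three questions for $\CD^-$. Our main result, Theorem \ref{th_main}, says that \emph{every} model of $\CT^-$ expands to a model of $\CD^-$ with the same arithmetical truths. Thus the two theories expand exactly the same models of $\PA$, and $\CD^-$ is conservative over every extension of $\CT^-$ in the typed language. We then show that $\CD^-$ with internal induction for all formulae and with full collection is conservative over $\PA$ (Theorem \ref{th_stronger}), and that $\CD^-$ is feasibly reducible to $\PA$ (Theorem \ref{th_feasible}).

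Fujimoto and Halbach also consider a stronger theory $\CD^+$, in which $D$ is fully disquotational. We write $\CDp$ for its induction-free version. It too is feasibly reducible to $\PA$, and it tolerates collection together with a large part of internal induction. However, with all of internal induction it is not conservative (Theorem \ref{th_int}), and the main result is false for it (Theorem \ref{th_limits}). The counterexample is uncountable. The same construction gives a model with a partial inductive truth predicate and no full truth class. This shows that the inclusion $\mathfrak{CT}^- \subseteq \mathfrak{UTB}$ between classes of expandable models, proved by Łełyk and Wcisło \cite{lw}, is strict, a point left open there.

We rely on several earlier ideas. Models of $\CD$ are built over Kripkean fixed points in \cite{fh} and \cite{cn}. Inductive definitions are closed off at $\omega$ by recursive saturation in \cite{cantini}, \cite{elw} and \cite{wcislo_cd}. Nonstandard definitions by cases go back to Lachlan \cite{lachlan} and Smith \cite{smith}; see \cite{lw} and \cite{kw}. Appendix A is in the spirit of Pakhomov's copying construction, which is applied to countable models in \cite{wcislo_coll}; our version also works in uncountable ones. Appendix B follows the pattern of Kaufmann's rather classless model \cite{kaufmann} and of Shelah's elimination of $\diamondsuit$ from it \cite{shelah}.

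\section{Preliminaries} \label{sec_prelim}

We refer to \cite{kaye} for the arithmetisation of syntax and collect our notation in Appendix C. We use the following conventions.
\begin{itemize}
\item $\La$ is the arithmetical language $\LPA$ with the unary predicates $D,T$ added. The primitive logical symbols are $\neg,\wedge,\forall$.
\item When a model is fixed, terms and formulae are those of the model, unless we call them standard.
\item Sentences $\eta(\bar s)$ and $\eta(\bar t)$ are \df{similar} if $\bar s,\bar t$ are sequences of closed terms with the same values. A set is \df{regular} if it does not separate similar sentences.
\end{itemize}

\begin{definition}
The theory $\CD^-$ consists of $\PA$ and the universal closures of the following axioms. Here $s,t$ range over closed terms, and the displayed compound formulae range over $\La$-sentences.
\begin{itemize}
\item[$\synt{T1}$] $T(s=t) \equiv \val s = \val t$.
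\item[$\synt{T2}$] $Dx \rightarrow TD\num x$.
\item[$\synt{T3}$] $Dx \rightarrow (Tx \equiv TT\num x)$.
\item[$\synt{T4}$] $T\neg\phi \equiv \neg T\phi$.
\item[$\synt{T5}$] $T(\phi\wedge\psi) \equiv T\phi \wedge T\psi$.
\item[$\synt{T6}$] $T\forall v\phi \equiv \forall x\, T\phi(\num x)$.
\item[$\synt{D1}$] $D(s=t)$.
\item[$\synt{D2}$] $DT\num x \equiv Dx$.
\item[$\synt{D3}$] $DD\num x \equiv Dx$.
\item[$\synt{D4}$] $D\neg\phi \equiv D\phi$.
\item[$\synt{D5}$] $D(\phi\wedge\psi) \equiv (D\phi\wedge D\psi) \vee (D\phi \wedge T\neg\phi) \vee (D\psi\wedge T\neg\psi)$.
\item[$\synt{D6}$] $D\forall v\phi \equiv \forall x\, D\phi(\num x) \vee \exists x\, (D\phi(\num x) \wedge T\neg\phi(\num x))$.
\item[$\synt{R1}$] $T$ is regular.
\item[$\synt{R2}$] $D$ is regular.
\end{itemize}
The theory $\CDp$ results from strengthening $\synt{T2}$ to
\begin{itemize}
\item[$\synt{T2^+}$] $Dx \equiv TD\num x$.
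\end{itemize}
We write $\CDp[B]$ for $\CDp$ with $\PA$ replaced by an arithmetical theory $B$.
\end{definition}

\begin{theorem}[Wcisło \cite{wcislo_cd}]
$\CD^-$ is conservative over $\PA$.
\end{theorem}

The model built in \cite{wcislo_cd} satisfies $\synt{T2^+}$ as well, so the plain conservativity of $\CDp$ over $\PA$ is implicit there. We will not use either fact.

\begin{definition}
\df{Internal induction}, $\INT$, states that for every $\La$-formula $\phi(v)$,
\[
T\phi(\num 0) \wedge \forall x \big(T\phi(\num x) \rightarrow T\phi(\num{x+1})\big) \rightarrow \forall x\, T\phi(\num x).
\]
$\INT_0$ is its restriction to those $\phi$ which do not contain $D$ or which satisfy $\forall x\, D\phi(\num x)$. $\Coll$ is the collection scheme for all formulae of $\La$.
\end{definition}

\subsection{Models of arithmetic and truth theories}

A \df{truth class} for $\LPA$ or for $\La$ is a set of sentences of that language satisfying $\synt{T1}$, $\synt{T4}$--$\synt{T6}$ and $\synt{R1}$. A model of $\CT^-$ is a model of $\PA$ with a truth class for $\LPA$, and $\CT$ is $\CT^-$ with full induction. The theory $\UTB$ has full induction and the uniform Tarski biconditionals for standard arithmetical formulae; it is conservative over $\PA$ \cite{halbach}. By external induction, every truth class satisfies these biconditionals.

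A set $X\subseteq M$ is \df{piecewise coded} if $X\cap[0,a)$ is coded in $M$ for every $a$. The standard system of $M$ is denoted $\SSy(M)$.

Given coded sequences of formulae $(\alpha_i)_{i\le c}$ and $(\beta_i)_{i\le c}$, let $\gamma_{c+1}$ be $0=0$ and let $\gamma_i = (\alpha_i\wedge\beta_i)\vee(\neg\alpha_i\wedge\gamma_{i+1})$. We denote $\gamma_0$ by $\Cases_{i\le c}(\alpha_i;\beta_i)$. This is a disjunction with a stopping condition \cite{kw}. Suppose that the $\alpha_i,\beta_i$ are sentences, $T$ is a truth class, and $k\le c$ is standard and least with $\alpha_k\in T$. Finitely many applications of $\synt{T4}$ and $\synt{T5}$ give
\begin{equation} \label{eq_cases}
\Cases_{i\le c}(\alpha_i;\beta_i)\in T \quad\textnormal{iff}\quad \beta_k\in T.
\end{equation}

\begin{fact}[Lachlan \cite{lachlan}, Smith \cite{smith}] \label{fact_lachlan}
Let $T$ be a truth class on a nonstandard $M\models\PA$, and let $(\phi_i(v))_{i\le c}$ be a coded sequence of formulae of its language, with $c$ nonstandard. Suppose that for each $n\in\omega$ there is $x$ with $\phi_i(\num x)\in T$ for all $i\le n$. Then there is $x$ with $\phi_i(\num x)\in T$ for all $i\in\omega$. In particular, $M$ is recursively saturated.
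\end{fact}

\begin{proof}
Since we also need this for $\La$, we recall the argument of \cite{kw}. Suppose that there is no such $x$. Let $\beta_i=\bigwedge_{j\le i}\phi_j$ and $\psi_0=\beta_0$, and define in $M$
\[
\alpha^a_i = \neg\exists v\,\psi_a \vee \exists v(\psi_a\wedge\neg\beta_i), \qquad \psi_{a+1}=\Cases_{i\le c}(\alpha^a_i;\beta_i).
\]
For every $a$ there is a least $r(a)\in\omega$ with $\alpha^a_{r(a)}\in T$. By (\ref{eq_cases}), $\psi_{a+1}$ and $\beta_{r(a)}$ define the same nonempty set under $T$, so $r(a+1)>r(a)$. Hence $r(c)>r(c-1)>\ldots$, which is impossible.
\end{proof}

We also use three results without proof.

\begin{fact}[\cite{wl}; see also \cite{lelyk}] \label{fact_ct0}
$\CT^-$ with $\Delta_0$-induction for the truth predicate proves $\Con(\PA)$. In particular, if $(M,T)\models\CT^-$ and $T$ is piecewise coded, then $M\models\Con(\PA)$.
\end{fact}

\begin{fact}[MacDowell--Specker; see {\cite[Section 2.2]{ks}}] \label{fact_ms}
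A countable model of $\PA$ with full induction in a countable language has a $\kappa$-like elementary end extension for every uncountable cardinal $\kappa$.
\end{fact}

\begin{fact}[see {\cite[Section 2]{elw}} and \cite{pudlak}] \label{fact_reflection}
Let $\Pr$ express provability in pure logic. Given an arithmetical sentence $\chi$, one can compute in polynomial time a $\PA$-proof of $\Pr(\chi)\rightarrow\chi$.
\end{fact}

The last fact comes from formalised cut elimination and partial truth predicates of polynomial size.

\subsection{Fixed points}

Let $M\models\EA$ and $P,N\subseteq M$. The \df{jump} $J(P,N)$ is the pair $(P',N')$ of sets of $\La$-sentences given by the following table.
\begin{center}
\begin{tabular}{l|l|l}
sentence & is in $P'$ iff & is in $N'$ iff \\ \hline
$s=t$ & $\val s=\val t$ & $\val s\ne\val t$ \\
$Tt$ & $\val t\in P$ & $\val t\in N$ \\
$Dt$ & $\val t\in P\cup N$ & never \\
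$\neg\phi$ & $\phi\in N$ & $\phi\in P$ \\
$\phi\wedge\psi$ & $\phi,\psi\in P$ & $\phi\in N$ or $\psi\in N$ \\
$\forall v\phi$ & $\phi(\num x)\in P$ for all $x$ & $\phi(\num x)\in N$ for some $x$
\end{tabular}
\end{center}
The jump is monotone, and it preserves disjointness and regularity. A \df{fixed point} is a pair of disjoint regular sets which agrees with its jump on sentences. Let $P_0=N_0=\emptyset$ and $(P_{n+1},N_{n+1})=J(P_n,N_n)$. For $n\in\omega$, these sets are increasing, disjoint and regular. They are defined by arithmetical formulae $\pi_n(v),\nu_n(v)$ which depend primitive recursively on $n$.

\begin{lemma} \label{lem_criterion}
Let $M\models\EA$.
\begin{enumerate}
\item Let $(P,N)$ be a fixed point consisting of sentences, and let $T$ be a truth class for $\La$ with $P\subseteq T$ and $N\cap T=\emptyset$. Then $(M,P\cup N,T)$ satisfies the axioms $\synt{T1}$--$\synt{R2}$.
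\item If $(M,D,T)$ satisfies $\synt{T1}$--$\synt{R2}$, then $(D\cap T,D\setminus T)$ is a fixed point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $D=P\cup N$. If $x\in D$, then $D\num x\in P\subseteq T$, which gives $\synt{T2}$. If $x\in D$, then $x$ and $T\num x$ are both in $P$ or both in $N$, which gives $\synt{T3}$. The axioms $\synt{D1}$--$\synt{D4}$ are the first four rows of the table. The condition $D\phi\wedge T\neg\phi$ says exactly that $\phi\in N$, so $\synt{D5}$ and $\synt{D6}$ follow from the last two rows. The other axioms hold by assumption.

(2) By regularity, closed terms may be replaced with numerals. The six rows then follow, in order, from $\synt{D1}$ and $\synt{T1}$, from $\synt{D2}$ and $\synt{T3}$, from $\synt{D3}$ and $\synt{T2}$, and from $\synt{D4}$--$\synt{D6}$ with $\synt{T4}$--$\synt{T6}$.
\end{proof}

\section{The main result}

\begin{theorem} \label{th_main}
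Let $(M,S)$ be any model of $\CT^-$. Then there are $D,T\subseteq M$ such that $(M,D,T)\models\CD^-$ and $T\cap\Sent_{\LPA}=S$. If $S$ satisfies internal induction for arithmetical formulae, we can have $(M,D,T)\models\INT$ as well.
\end{theorem}

\begin{proof}
If $M=\mathbb{N}$, take the least fixed point $(P,N)$ and let $T$ be the set of sentences true in $(\mathbb{N},P\cup N,P)$. Transfinite induction on the stages gives $P\subseteq T$ and $N\cap T=\emptyset$, so Lemma \ref{lem_criterion} applies.

From now on, let $M$ be nonstandard. Put $P_\omega=\bigcup_{n\in\omega}P_n$ and $N_\omega=\bigcup_{n\in\omega}N_n$.

\begin{claim} \label{cl_fixed}
$(P_\omega,N_\omega)$ is a fixed point.
\end{claim}

\begin{proof}
The sets are disjoint and regular, and by monotonicity the pair is contained in its jump. For the converse, only one entry of the table has infinitely many premises. So assume that $\phi(\num x)\in P_\omega$ for all $x$. The recursive set of conditions ``$\phi(\num x)\notin P_n$'', $n\in\omega$, is not realised in $M$. By Fact \ref{fact_lachlan}, it is not finitely realised. Hence all the instances lie in a single $P_n$, and $\forall v\phi\in P_{n+1}$.
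\end{proof}

The set $P_\omega$ need not be defined under $S$ by any formula. However, it will be enough to separate it from $N_\omega$.

\begin{claim} \label{cl_theta}
There is an arithmetical formula $\theta(v)\in M$ such that $\theta(\num x)\in S$ for $x\in P_\omega$ and $\theta(\num x)\notin S$ for $x\in N_\omega$.
\end{claim}

\begin{proof}
Continue the sequences $\pi_i,\nu_i$ in $M$ up to a nonstandard $c$, and let
\[
\theta=\Cases_{i\le c}(\pi_i\vee\nu_i;\ \pi_i).
\]
Let $x\in P_\omega\cup N_\omega$, and let $k\in\omega$ be least with $x\in P_k\cup N_k$. The class $S$ is correct about standard formulae. So by (\ref{eq_cases}), $\theta(\num x)\in S$ iff $x\in P_k$, that is, iff $x\in P_\omega$.
\end{proof}

\begin{claim} \label{cl_translation}
There is a truth class $T$ for $\La$ such that:
\begin{itemize}
\item $T\cap\Sent_{\LPA}=S$.
\item For all $x$, we have $D\num x\in T$, and $T\num x\in T$ iff $\theta(\num x)\in S$.
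\item For every $\La$-formula $\phi(v)$ there is an arithmetical $\psi(w)$ such that for all $x$, $\phi(\num x)\in T$ iff $\psi(\num x)\in S$.
\end{itemize}
\end{claim}

\begin{proof}
We replace $T$ with $\theta$ and $D$ with a trivial predicate. Some care is needed, because $S$ may be sensitive to the names of bound variables.

Let $e$ exceed the indices of all variables in $\theta$. Let $\|\phi\|$ be the sum of $e$, the depth of $\phi$, and the largest index of a variable quantified in $\phi$ (zero if there is none). Substituting closed terms does not change $\|\phi\|$, and proper subformulae have smaller values. Call $v_j$ \emph{large for} $\phi$ if $j>\|\phi\|$.

Let $\sigma$ be a substitution of terms defined on all free variables of $\phi$. We define $\tau(\phi,\sigma)$ by recursion in $M$. If $\phi$ is arithmetical, then $\tau(\phi,\sigma)=\phi\sigma$. Otherwise:
\begin{itemize}
\item $\tau(Tt,\sigma)=\theta(t\sigma)$, and $\tau(Dt,\sigma)$ is $0=0$.
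\item $\tau(\cdot,\sigma)$ commutes with $\neg$ and $\wedge$.
\item $\tau(\forall v\phi,\sigma)=\forall w\,\tau(\phi,\sigma[v\mapsto w])$, where $w=v_{\|\forall v\phi\|}$.
\end{itemize}
In the last clause, $w$ is large for $\phi$. No variable large for $\phi$ is quantified in $\tau(\phi,\sigma)$. If $\rho$ is a substitution of closed terms, induction on $\phi$ in $M$ therefore gives
\begin{align*}
\tau(\phi,\sigma)\rho &= \tau(\phi,\sigma\rho) && \textnormal{if $\rho$ acts only on variables large for $\phi$,}\\
\tau(\phi,\sigma\cup\rho) &= \tau(\phi\rho,\sigma) && \textnormal{if $\sigma$ and $\rho$ have disjoint domains.}
\end{align*}
Consequently, for a formula $\phi(\bar v)$, distinct variables $\bar w$ large for $\phi$, and closed terms $\bar s$,
\begin{equation} \label{eq_subst}
\tau(\phi,\bar v\mapsto\bar w)[\bar s/\bar w]=\tau(\phi(\bar s),\emptyset).
\end{equation}
Let $T=\{\phi\in\Sent : \tau(\phi,\emptyset)\in S\}$. The first two items of the claim and the axioms $\synt{T1},\synt{T4},\synt{T5}$ are immediate. The third item, $\synt{T6}$ and $\synt{R1}$ follow from (\ref{eq_subst}) and the corresponding properties of $S$.
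\end{proof}

Now we check by induction on $n\in\omega$ that $P_n\subseteq T$ and $N_n\cap T=\emptyset$. Consider a sentence in $P_{n+1}\cup N_{n+1}$. For an equation, we use $\synt{T1}$. A sentence $Tt$ has $\val t\in P_n$ or $\val t\in N_n$, respectively, so Claims \ref{cl_theta} and \ref{cl_translation} apply. A sentence $Dt$ is in $T$ and is never in $N_{n+1}$. For compound sentences, we use the induction hypothesis and $\synt{T4}$--$\synt{T6}$.

By Claim \ref{cl_fixed} and Lemma \ref{lem_criterion}, $(M,P_\omega\cup N_\omega,T)\models\CD^-$. The last item of Claim \ref{cl_translation} transfers internal induction from $S$ to $T$.
\end{proof}

The arithmetical part of the truth predicate of $\CD^-$ satisfies $\CT^-$, so we obtain the following.

\begin{cor}
A model of $\PA$ expands to a model of $\CD^-$ iff it expands to a model of $\CT^-$.
\end{cor}

\section{Stronger theories and lengths of proofs}

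The class $T$ constructed above declares everything to be determinate, so it violates $\synt{T2^+}$. To handle that axiom we need a different construction.

A \df{shape} is a finite tree built from a constant $*$ with unary operations $\neg,\forall$ and a binary operation $\wedge$. The shape $\sh(\phi)$ of a formula is obtained by replacing its atomic subformulae with $*$ and erasing the variables at the quantifiers. A \df{pruning} of a shape results from replacing some of its subtrees with $*$. The next lemma is proved in Appendix A.

\begin{lemma} \label{lem_pruning}
Let $M\models\EA$, and let $d\in M$ be a nonstandard element with countably many predecessors. Then there is a function $f$ which assigns to every shape in $M$ one of its prunings of height at most $d$, and which commutes with $\neg$, $\wedge$ and $\forall$.
\end{lemma}

\begin{theorem} \label{th_stronger}
Let $B$ be a consistent arithmetical theory containing $\EA$.
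\begin{enumerate}
\item $\CDp[B]$ is consistent. Hence $\CDp[B]$ is conservative over $B$.
\item If $B\supseteq\PA$ and $\kappa$ is uncountable, then $B$ has a $\kappa$-like model with an expansion to $\CDp+\INT_0$ and an expansion to $\CD^-+\INT$.
\item Both $\CD^-+\INT+\Coll$ and $\CDp+\INT_0+\Coll$ are conservative over $\PA$.
\end{enumerate}
\end{theorem}

Part 2 yields $\kappa$-like models of $\CT^-$ for every uncountable $\kappa$. These were obtained for $\kappa=\omega_1$ in \cite{wcislo_coll}, where the general case is left open.

\begin{proof}
The determinate sentences will be those which enter the fixed point at a stage in some cut $I$. We reduce the truth of each sentence to the value of a Boolean circuit whose inputs $X_i$ stand for the statements $i\in I$. The codes of these circuits will be bounded, so an evaluation of them survives in end extensions.

\df{Circuits} are generated from $\top$, $\bot$ and the $X_i$, which have height $0$, by forming $(\neg,\gamma)$ for a circuit $\gamma$ and $(\wedge,\Gamma)$ for a finite set $\Gamma$ of circuits.

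Let $\Theta$ be a theory with new constants $b,c$, binary predicates $P_i(x),N_i(x)$, and a function symbol $u$. Call $(\phi,p)$ \df{admissible} if $\phi$ is an $\La$-sentence and $p$ is a pruning of $\sh(\phi)$ of height at most $c$. The axioms of $\Theta$ are $B$, the sentences $c>n$ for $n\in\omega$, and the following, where $u$ is applied to admissible pairs.
\begin{itemize}
\item[(a)] $P_0=N_0=\emptyset$, and $(P_{i+1},N_{i+1})=J(P_i,N_i)$ for $i<c$. For $i\le c$, the sets $P_i,N_i$ are disjoint regular sets of sentences and increase with $i$.
\item[(b)] If $\phi\in P_c$, there is a least $i$ with $\phi\in P_i$. If $\phi(\num x)\in P_c$ for all $x$, there is a least $i$ such that $\phi(\num x)\in P_i$ for all $x$.
\item[(c)] $u(\phi,*)=X_i$ if $\phi\in P_c$ has the form $Dt$ and $i$ is least with $\phi\in P_i$. For the other $\phi\in P_c$, $u(\phi,*)=\top$. For $\phi\notin P_c$, $u(\phi,*)=\bot$.
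\item[(d)] The function $u$ satisfies
\begin{align*}
u(\neg\phi,\neg p)&=(\neg,u(\phi,p)),\\
u(\phi\wedge\psi,p\wedge q)&=(\wedge,\{u(\phi,p),u(\psi,q)\}),\\
u(\forall v\phi,\forall p)&=(\wedge,\{u(\phi(\num x),p) : x \textnormal{ arbitrary}\}).
\end{align*}
\item[(e)] $u(\phi,p)$ is a circuit with code below $b$ and with height at most that of $p$. It does not change when $\phi$ is replaced with a similar sentence. It contains no $X_i$ if $D$ does not occur in $\phi$.
\end{itemize}
If $B\supseteq\PA$, we also include full induction for the language of $\Theta$.

The theory $\Theta^+$ extends $\Theta$ with a constant $d$, unary predicates $I,W$, the axioms $n<d\le c$ for $n\in\omega$, and the following. No induction is assumed for $I$ or $W$.
\begin{itemize}
\item[(f)] $I$ is a cut (a nonempty initial segment closed under successor), and $c\notin I$.
\item[(g)] On circuits of height at most $d$, $W$ is a valuation: $\top\in W$; $\bot\notin W$; $X_i\in W$ iff $i\in I$; $(\neg,\gamma)\in W$ iff $\gamma\notin W$; and $(\wedge,\Gamma)\in W$ iff $\Gamma\subseteq W$. On those of them which contain no $X_i$, it agrees with the arithmetically computed value.
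\item[(h)] Let $i\in I$ and let $(\phi,p)$ be admissible, with $p$ of height at most $d$. If $\phi\in P_i$, then $u(\phi,p)\in W$. If $\phi\in N_i$, then $u(\phi,p)\notin W$.
\end{itemize}

\begin{claim} \label{cl_consistent}
$\Theta^+$ is consistent.
\end{claim}

\begin{proof}
To satisfy a finite part of $\Theta$ in a model of $B$, let $c$ be standard and let $P_i,N_i$ be the stages from Section \ref{sec_prelim}. There are only finitely many circuits of height at most $c$ in the inputs $X_0,\ldots,X_c$. Thus (c) and (d) define $u$ arithmetically, by recursion on $p$, and $b$ can be taken standard. The remaining axioms are clear, and the new symbols satisfy induction if $B\supseteq\PA$, because they are definable. So $\Theta$ is consistent. So is $\Theta+\textnormal{(f)}$, since we can take $I=\omega$.

Now take any model of $\Theta+\textnormal{(f)}$ and a standard $d$. Then (g) defines $W$ from $I$ by recursion on height. We verify (h) by induction on the height of $p$. Let $p=*$. If $\phi\in P_i$, then $u(\phi,*)$ is $\top$ or $X_j$ with $j\le i$. If $\phi\in N_i$, then $\phi\notin P_c$, so $u(\phi,*)=\bot$. The induction step follows from (d), (g) and the last three rows of the table. The claim follows by compactness.
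\end{proof}

Let $M_0$ be the reduct to the language of $\Theta$ of a countable model of $\Theta^+$, and keep the sets $I,W\subseteq M_0$ and the element $d$. For part 1, let $M=M_0$. For part 2, let $M$ be a $\kappa$-like elementary end extension of $M_0$, given by Fact \ref{fact_ms}.

All values of $u$ on admissible pairs of $M$ are below $b$, so they are circuits of $M_0$, and (g) applies to them. Clause (h) also holds for the pairs in $M$. Indeed, for $\gamma<b$ and $i\in I$, consider the statement that $\gamma=u(\phi,p)$ for some admissible pair with $\phi\in P_i$ (or $\phi\in N_i$) and $p$ of height at most $d$. Its parameters lie in $M_0$, so it holds in $M$ iff it holds in $M_0$.

Apply Lemma \ref{lem_pruning} to $M$ and $d$, and define in $M$
\begin{gather*}
P=\bigcup_{i\in I}P_i,\qquad N=\bigcup_{i\in I}N_i,\qquad D=P\cup N,\\
T=\{\phi\in\Sent : u(\phi,f(\sh(\phi)))\in W\}.
\end{gather*}

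\begin{claim}
$(M,D,T)\models\CDp[B]$.
\end{claim}

\begin{proof}
The pair $(P,N)$ is a fixed point. As in Claim \ref{cl_fixed}, the only case to check is that $\phi(\num x)\in P$ for all $x$. By (b), there is a least $i$ such that all these instances are in $P_i$. If $i\notin I$, then $i-1$ is above $I$ and $P\subseteq P_{i-1}$, contradicting minimality. So $i\in I$ and $\forall v\phi\in P_{i+1}\subseteq P$.

By (h), $P\subseteq T$ and $N\cap T=\emptyset$, which gives $\synt{T1}$. Substitution does not change shapes and $f$ commutes with the operations. Hence (d) and (g) give $\synt{T4}$--$\synt{T6}$, and (e) gives $\synt{R1}$. Thus Lemma \ref{lem_criterion} applies. Finally, by (c) and (g), $D\num x\in T$ iff $D\num x\in P$, and this holds iff $x\in D$.
\end{proof}

This proves part 1; for conservativity, apply it to $B+\neg\psi$.

For part 2, fix $\phi(v)$ and let $Y=\{x:\phi(\num x)\in T\}$. Suppose that $D$ does not occur in $\phi$, and let $p=f(\sh(\phi))$. By (e) and (g), $Y$ is the set of $x$ for which $u(\phi(\num x),p)$ evaluates to true. Suppose instead that all instances of $\phi$ are in $D$. Then $Y=\{x:\phi(\num x)\in P_c\}$. In both cases $Y$ is definable in a structure with full induction, so $\INT_0$ holds. In particular, $T\cap\Sent_{\LPA}$ satisfies internal induction, and Theorem \ref{th_main} gives an expansion of the same model to $\CD^-+\INT$.

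Part 3 follows, since every expansion of an $\omega_1$-like model satisfies collection.
\end{proof}

\begin{theorem} \label{th_feasible}
There is a polynomial-time function which transforms every proof of an arithmetical sentence in $\CDp$, and hence in $\CD^-$, into a proof of that sentence in $\PA$.
\end{theorem}

\begin{proof}
We follow the strategy of \cite{elw}. Let $A$ be the conjunction of the finitely many non-arithmetical axioms of $\CDp$, and let $\varepsilon$ be a sentence axiomatising $\textnormal{I}\Sigma_1$.

\begin{claim} \label{cl_formalised}
$\PA$ proves that for all arithmetical sentences $\psi$, if $\Pr(\varepsilon\wedge A\rightarrow\psi)$, then $\Pr(\varepsilon\rightarrow\psi)$.
\end{claim}

\begin{proof}
Since $\ACA$ is conservative over $\PA$, it suffices to prove Theorem \ref{th_stronger}(1) in $\ACA$ for $B=\{\varepsilon,\neg\psi\}$, without the optional induction in $\Theta$. In $\ACA$, every consistent theory has a \emph{full} model, that is, a countable model with its satisfaction relation. Also, a theory is consistent whenever it has a \emph{weak} model, in which satisfaction is given only for instances of subformulae of the axioms \cite[Sections II.8 and IV.3]{simpson}.

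In a full model of $B$, the finite parts of $\Theta$ are interpreted by formulae generated recursively from $c$, and their correctness is proved by arithmetical induction. So $\Theta$ has a full model. Its standard cut exists by arithmetical comprehension. Since (f) is a single fixed sentence, this yields a weak model of $\Theta+\textnormal{(f)}$, and therefore also a full one. In the latter, the finite parts of $\Theta^+$ are again interpreted by recursively generated formulae. So $\Theta^+$ has a full model $M$.

In Appendix A, $f$ is the pointwise limit of functions $g_k$. A definition of $g_k$ in $M$ is obtained effectively from $k$ and an enumeration of the shapes. The properties of the $g_k$ proved by induction on $k$ are arithmetical in the satisfaction relation. Hence $f$, $D$ and $T$ exist and have the required properties. As $A$ is a fixed sentence, $(M,D,T)$ is a weak model of $B+A$.
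\end{proof}

Take a $\CDp$-proof of an arithmetical sentence $\phi$. Let $\beta$ be the conjunction of the axioms of $\PA$ used in it, and let $\psi$ be $\beta\rightarrow\phi$. In polynomial time we obtain a proof of $\varepsilon\wedge A\rightarrow\psi$ in pure logic, and then a $\PA$-proof of $\Pr(\varepsilon\wedge A\rightarrow\psi)$. One instance of the fixed theorem from Claim \ref{cl_formalised} gives $\Pr(\varepsilon\rightarrow\psi)$. Fact \ref{fact_reflection} gives $\varepsilon\rightarrow\psi$, and we discharge $\varepsilon$ and $\beta$.
\end{proof}

\section{Limits of the results}

We first show that the two theories in Theorem \ref{th_stronger}(3) cannot be merged.

\begin{theorem} \label{th_int}
$\CDp+\INT$ proves $\Con(\CT)$.
\end{theorem}

\begin{proof}
Let $(M,D,T)\models\CDp+\INT$ and let $T'=\{x : T\num x\in T\}$. Using $\synt{T2^+}$ and regularity, we see by external induction that a standard $\La$-sentence with numerals from $M$ belongs to $T$ iff it holds in $(M,D,T')$. By $\INT$, this structure satisfies full induction. By $\synt{T3}$, the sets $P=D\cap T$ and $N=D\setminus T$ are definable in it. By Lemma \ref{lem_criterion}, they form a fixed point.

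Call a formula \emph{total} if all its closed instances lie in $P\cup N$. By induction in $(M,D,T')$, every formula built from total formulae is total, and $P$ obeys Tarski's clauses on such formulae. Equations are total, so $S=P\cap\Sent_{\LPA}$ is a truth class and $(M,S)\models\CT$.

The formula $\chi(v)=\Sent_{\LPA}(v)\wedge Tv$ is total as well. Indeed, if $x$ is an arithmetical sentence, then both conjuncts of $\chi(\num x)$ are in $P\cup N$, and otherwise the first one is in $N$. Moreover, $\chi(\num x)\in P$ iff $x\in S$. Substitute $\chi$ for the truth predicate, renaming bound variables, and apply $P$. This gives a compositional truth predicate for the structure $(M,S)$ which satisfies full induction. It makes all axioms of $\CT$ true, including the nonstandard induction axioms. By induction on proofs, $M\models\Con(\CT)$.
\end{proof}

The \df{trace} of $X\subseteq M$ along $g\in M$ is the set $\{n\in\omega : (g)_n\in X\}$. The next lemma is proved, in ZFC, in Appendix B.

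\begin{lemma} \label{lem_model}
Let $U$ be a consistent theory in a countable language, containing $\PA$ and full induction for that language. Then $U$ has a nonstandard model $M$ in which every set with all its traces in $\SSy(M)$ is piecewise coded.
\end{lemma}

\begin{theorem} \label{th_limits}
\leavevmode
\begin{enumerate}
\item There is a model of $\CT$ whose arithmetical part has no expansion to a model of $\CDp$.
\item There is a model of $\UTB$ whose arithmetical part has no expansion to a model of $\CT^-$, and hence none to a model of $\CD^-$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M$ be as in Lemma \ref{lem_model}, and let $T$ be a truth class on $M$ for either language. Given $g\in M$, let $\phi_i(v)$ be $\num i\in v\equiv(g)_i$ if $(g)_i$ is a sentence of that language, and $\num i\notin v$ otherwise. Every finite set of standard instances is satisfied under $T$. By Fact \ref{fact_lachlan}, one element satisfies them all, and it codes the trace of $T$ along $g$. Thus \emph{every truth class on $M$ is piecewise coded}.

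For part 1, let $U=\CT+\neg\Con(\CT)$, which is consistent by Gödel's theorem. Suppose that $(M,D,T)\models\CDp$. Since $T\cap\Sent$ is piecewise coded, so is each set $\{x:\phi(\num x)\in T\}$. Hence $\INT$ holds, contradicting Theorem \ref{th_int}.

For part 2, let $U=\UTB+\neg\Con(\PA)$. A truth class on $M$ would contradict Fact \ref{fact_ct0}.
\end{proof}

\section{Appendix A -- pruning formulae}

\begin{proof}[Proof of Lemma \ref{lem_pruning}]
In this proof, ``definable'' means $\Delta_0(\exp)$-definable with parameters. All recursions below are bounded, so they are available in $\EA$. The children of a shape are its immediate subtrees, and they have smaller codes. Descendants are obtained by repeatedly passing to a child. A shape has fewer than $2^{j+1}$ descendants within distance $j$, including itself.

Fix a nonstandard $e$ with $2^{2^{e^3}}\le d$. Define the \df{colour} $\chi(\sigma)$ of a shape to be the least number which is not the colour of a proper descendant of $\sigma$ within distance $e$. Then $\chi(\sigma)<2^{e+1}$.

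The \df{$m$-view} of $\sigma$ is the tree of its positions of depth at most $m$, each labelled with the main operation and the colour of the subtree at that position. The number of $e^2$-views is at most $(2^{e+3}+1)^{2^{e^2+1}}\le d$. So, externally, there are only countably many. Call a definable function or set \df{local} if, for some standard $n$, it depends only on the $ne$-view of the argument. Local functions do not distinguish shapes with the same $e^2$-view.

An \df{approximation} is a local function $g$ such that, for some standard $n$, every $g(\sigma)$ is a pruning of $\sigma$ of height at most $ne$. A shape $\sigma$ is \df{good} for $g$ if $\sigma=*$, or if $g(\sigma)$ results from applying the main operation of $\sigma$ to the values of $g$ at its children. Let $\rho_g(\sigma)$ be the least distance from $\sigma$ to a descendant which is not good, or $e$ if there is none at distance less than $e$. Goodness and $\rho_g$ are local, and $\rho_g$ drops by at most one when we pass to a child. We say that $g$ \df{settles} $\sigma$ if $\rho_g(\sigma)$ is nonstandard.

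\begin{claim} \label{cl_step}
Let $g$ be an approximation settling $\sigma_0,\ldots,\sigma_{k-1}$, where $k\in\omega$, and let $\sigma_k$ be any shape. Then some approximation $g'$ settles $\sigma_0,\ldots,\sigma_k$ and agrees with $g$ on $\sigma_0,\ldots,\sigma_{k-1}$.
\end{claim}

\begin{proof}
Let $m$ be the minimum of $e$ and the numbers $\rho_g(\sigma_j)$, $j<k$. Let $l$ be the largest number with $2^{l+2}\le m$. Both are nonstandard. Let $Y$ be the set of descendants of $\sigma_k$ within distance $l$. Since $|Y|<2^{l+1}$, the least $r$ which is not a value of $\rho_g$ on $Y$ satisfies $r\le m/2$. Put
\[
A=\{\sigma\ne * \ :\ \chi(\sigma)\in\chi[Y] \textnormal{ and } \rho_g(\sigma)<r\}.
\]
Outside $A$, let $g'=g$. For $\sigma\in A$, define $g'(\sigma)$ recursively by applying the main operation of $\sigma$ to the values of $g'$ at its children.

The set $A$ is local and uses fewer than $e$ colours. Any $e$ consecutive shapes on a descending path have distinct colours, so the recursion leaves $A$ within $e$ steps. Thus $g'$ is local and its heights exceed the bound for $g$ by at most $e$. Hence it is an approximation.

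Every member of $A$ is good for $g'$. So is every $\sigma$ with $\rho_g(\sigma)>r$, since it is good for $g$ and neither it nor its children belong to $A$. By the choice of $r$, every member of $Y$ other than $*$ is of one of these two kinds. Hence $g'$ settles $\sigma_k$.

For $j<k$, all descendants of $\sigma_j$ at distance less than $m-r$ are of the second kind, and $m-r$ is nonstandard. So $g'$ settles $\sigma_j$. Also $\sigma_j\notin A$, so $g'(\sigma_j)=g(\sigma_j)$.
\end{proof}

Choose shapes $\sigma_k$, $k\in\omega$, representing all $e^2$-views. Let $g_0$ be constantly $*$, and obtain $g_{k+1}$ from $g_k$ by Claim \ref{cl_step}. Any shape $\sigma$ has the same $e^2$-view as some $\sigma_k$. By locality, for all $n>k$ the shape $\sigma$ is good for $g_n$ and $g_n(\sigma)=g_{k+1}(\sigma_k)$. Let $f(\sigma)$ be this eventual value. It is a pruning of $\sigma$ of height less than $e^2\le d$. For large $n$, the functions $f$ and $g_n$ agree on $\sigma$ and on its children, so $f$ commutes with the operations.
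\end{proof}

\section{Appendix B -- a model with few truth classes}

To prove Lemma \ref{lem_model}, we first show how to give a set which is not coded a trace which is not coded.

\begin{lemma} \label{lem_kill}
Let $M\models U$ be countable and nonstandard, and let $X\subseteq[0,a)$ be not coded in $M$. Let $\mathcal{R}$ be a countable family of subsets of $\omega$ disjoint from $\SSy(M)$. Then there are a countable cofinal extension $M'\succ M$ and $g\in M'$ such that:
\begin{itemize}
\item $\{(g)_n : n\in\omega\}=\{x\in M : x<a\}$.
\item Neither $\{n\in\omega : (g)_n\in X\}$ nor any member of $\mathcal{R}$ is in $\SSy(M')$.
\end{itemize}
\end{lemma}

\begin{proof}
Sequences in this proof have entries below $a$. Fix a nonstandard $l$ and let $H$ be the set of sequences of length $l$ in $M$. Let $A\subseteq H$ be coded and let $s$ have standard length. Say that $A$ is \emph{dense above} $s$ if every extension of $s$ of standard length is an initial segment of a member of $A$. Call $A$ \emph{large} if it is dense above some such $s$.

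Let $\delta(A,s)$ be the largest $k$ with $|s|\le k\le l$ such that every extension of $s$ of length $k$ is an initial segment of a member of $A$, or $0$ if there is no such $k$. This function is definable, and $A$ is dense above $s$ iff $\delta(A,s)$ is nonstandard. We use the following observation.
\begin{itemize}
\item[$(*)$] If $A$ is dense above $s$ and a coded $C\subseteq A$ is not large, then $A\setminus C$ is dense above $s$. In particular, $\delta(A\setminus C,s)>\delta(C,s)$.
\end{itemize}
Indeed, every standard-length extension of $s$ has a further one which no member of $C$ extends, and some member of $A$ extends it.

We build a descending $\omega$-sequence of large sets, starting with $H$ and meeting countably many requirements. Let the current set $A$ be dense above $s$. Below, $t$ is a definable function on $H$.

\paragraph*{Completeness} Given a coded $C\subseteq H$, one of $A\cap C$ and $A\setminus C$ is large by $(*)$. We pass to it.

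\paragraph*{Enumeration} Given $x<a$ and $n\in\omega$, extend $s$ to a sequence $s'$ of standard length greater than $n$ in which $x$ occurs. We pass to the members of $A$ extending $s'$.

\paragraph*{Omitting $R\in\mathcal{R}$} Given $t$, let $A_n^1=\{h\in A : n\in t(h)\}$ and $A_n^0=A\setminus A_n^1$. We want $n\in\omega$ such that either $n\in R$ and $A_n^0$ is large, or $n\notin R$ and $A_n^1$ is large. If there were none, then by $(*)$ we would have, for all $n\in\omega$,
\[
n\in R \quad\textnormal{iff}\quad \delta(A_n^1,s)>\delta(A_n^0,s).
\]
This would put $R$ in $\SSy(M)$. So $n$ exists, and we pass to the corresponding large set.

\paragraph*{Omitting the trace} Given $t$, let $n=|s|$. For $x<a$, split the members $h$ of $A$ extending $s^\frown x$ into the set $A_x^1$ of those with $n\in t(h)$ and the set $A_x^0$ of the rest. We want $x$ such that either $x\in X$ and $A_x^0$ is large, or $x\notin X$ and $A_x^1$ is large. If there were none, then by $(*)$ we would have, for all $x<a$,
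\[
x\in X \quad\textnormal{iff}\quad \delta(A_x^1,s^\frown x)>\delta(A_x^0,s^\frown x).
\]
Then $X$ would be coded. So again we can pass to a large set of the desired kind.

\medskip
The sequence determines an ultrafilter on the coded subsets of $H$. Let $M'$ be the definable ultrapower of $M$, and let $g$ be the class of the identity. Since $M$ has definable Skolem functions, $M'\succ M$. Every element of $M'$ has the form $t(g)$, and every $t$ is bounded on $H$, so the extension is cofinal. The enumeration requirements give the first item. The omitting requirements ensure that no $t(g)$ codes a forbidden set.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_model}]
We first assume $\diamondsuit$ and then remove that assumption.

\paragraph*{The construction under $\diamondsuit$}
Let $(Z_\alpha)_{\alpha<\omega_1}$ be a $\diamondsuit$-sequence. We build a continuous elementary chain of countable nonstandard models $M_\alpha\models U$, whose union $M$ has universe $\omega_1$. With it we build an increasing chain of countable families $\mathcal{R}_\alpha$ disjoint from $\SSy(M_\alpha)$, starting from $\mathcal{R}_0=\emptyset$. At limits we take unions. Fix a sequence $(a_k)_{k\in\omega}$ cofinal in $M_0$.

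Let $\alpha=\lambda+k$, where $\lambda$ is zero or a limit ordinal. If $Z_\alpha$ is a bounded subset of $M_\alpha$ which is not coded there, let $X_\alpha=Z_\alpha$. Otherwise, let $X_\alpha$ be the standard cut. Apply Lemma \ref{lem_kill} to $X_\alpha$, $\mathcal{R}_\alpha$ and some $a\ge a_k$ above $X_\alpha$. This gives $M_{\alpha+1}$ and $g_\alpha$. We form $\mathcal{R}_{\alpha+1}$ by adding the trace of $X_\alpha$ along $g_\alpha$.

The model $M_0$ is cofinal in $M$, and $M$ has the following properties.
\begin{itemize}
\item[(i)] Every countable bounded set is contained in $\{(g)_n : n\in\omega\}$ for some $g$.
\item[(ii)] Every bounded set with all traces in $\SSy(M)$ is coded.
\end{itemize}
Property (i) is clear. For (ii), let $X$ be bounded and not coded. For a club of $\alpha$, the universe of $M_\alpha$ is $\alpha$ and $(M_\alpha,X\cap\alpha)\prec(M,X)$. For some such $\alpha$ we have $Z_\alpha=X\cap\alpha$. Then the trace of $X$ along $g_\alpha$ is in $\mathcal{R}_{\alpha+1}$, so it is not in $\SSy(M)$.

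\paragraph*{A witness for (ii)}
For $x\in M$, let $x\res\alpha$ be the set of those $y\in M_\alpha$ which belong to the set coded by $x$. Let $r(x)$ be the least $\alpha$ with $x\in M_\alpha$. By elementarity, distinct elements of $M_\alpha$ have distinct restrictions to $\alpha$. The pairs $(\alpha,x\res\alpha)$ form a tree under restriction. Let $\mathbb{T}$ consist of the nodes $(\alpha,Y)$ such that $Y\ne z\res\alpha$ whenever $r(z)<\alpha$. In particular, $(r(z),z\res r(z))\in\mathbb{T}$ for all $z$.

The tree $\mathbb{T}$ has no uncountable chain. Indeed, the union $X$ of such a chain agrees with a coded set on every $M_\alpha$. So its traces are in $\SSy(M)$, and it is bounded, because $M$ has countable cofinality. By (ii), some $z$ codes $X$. But then the nodes of the chain above level $r(z)$ are not in $\mathbb{T}$.

By \cite{bmr}, for a tree without uncountable chains there is a ccc forcing which adds a function into $\omega$ that is injective on chains. Let $h_0\colon\mathbb{T}\to\omega$ be such a function. In the extension, define
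\[
h(\alpha,x)=\begin{cases}
2h_0(r(z),z\res r(z)) & \textnormal{if } x\res\alpha=z\res\alpha \textnormal{ for some } z\in M_\alpha,\\
2h_0(\alpha,x\res\alpha)+1 & \textnormal{otherwise.}
\end{cases}
\]
We claim that:
\begin{itemize}
\item[(iii)] If $\alpha<\beta$, $x\res\alpha=y\res\alpha$ and $h(\alpha,x)=h(\beta,y)$, then $y\res\beta=z\res\beta$ for some $z\in M_\alpha$.
\end{itemize}
The common value is not odd, since the two nodes are distinct and comparable. So let $z\in M_\alpha$ and $z'\in M_\beta$ be the witnesses from the first case. The nodes $(r(z),z\res r(z))$ and $(r(z'),z'\res r(z'))$ both lie below $(\beta,y\res\beta)$ and have the same value of $h_0$. Hence they coincide, and $z=z'$.

\paragraph*{The conclusion of the proof}
Let $Q$ be the quantifier ``there are uncountably many.'' A single sentence of $L_{\omega_1\omega}(Q)$ says the following.
\begin{itemize}
\item $M$ is a nonstandard model of $U$.
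\item The indices $\alpha$ form an uncountable linear order with countable proper initial segments, and the $M_\alpha$ are increasing countable sets with union $M$.
\item Property (i) holds for each set $M_\alpha\cap[0,a)$.
\item The function $h$ takes standard values and satisfies (iii).
\end{itemize}
This sentence has a model after forcing $\diamondsuit$ and then adding $h_0$. By Keisler's completeness theorem \cite{keisler}, a sentence of $L_{\omega_1\omega}(Q)$ which has a model in a forcing extension has one in the ground model. Take such a model.

Let $X\subseteq M$ have all its traces in $\SSy(M)$. We want to code $X\cap[0,a)$. Its traces are in $\SSy(M)$ too, so we may assume that $X\subseteq[0,a)$. For each index $\alpha$, choose $g$ whose standard entries cover $M_\alpha\cap[0,a)$, and a code $w$ for the trace of $X$ along $g$. Let $x_\alpha$ code the set of those $y<a$ whose first occurrence in $g$ is at a position belonging to $w$. Then $x_\alpha\res\alpha=X\cap M_\alpha$.

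The value $h(\alpha,x_\alpha)$ is constant on an uncountable set of indices. Fix $\alpha$ in that set. By (iii), for uncountably many $\beta$ there is $z\in M_\alpha$ with $X\cap M_\beta=z\res\beta$. Since $M_\alpha$ is countable, a single $z$ works for uncountably many $\beta$, and hence for cofinally many. This $z$ codes $X$.
\end{proof}

\section{Appendix C -- Formalised syntactic notions}

\begin{itemize}
\item $\Sent$ and $\Sent_{\LPA}$ are the sets of codes of sentences of $\La$ and of $\LPA$.
\item $\num x$ is the canonical numeral for $x$, and $\val t$ is the value of a closed term $t$.
\item $v_j$ is the variable with index $j$. The depth of a formula is the height of its shape.
\item $\phi\sigma$ and $t\sigma$ result from simultaneously substituting $\sigma(v)$ for the free occurrences of each $v$ in the domain of $\sigma$. The substitution $\sigma\rho$ sends $v$ to $\sigma(v)\rho$, and $\sigma[v\mapsto w]$ is $\sigma$ with its value at $v$ set to $w$.
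\item $(g)_i$ is the $i$-th entry of the sequence coded by $g$, or $0$ if there is none.
\item Inside a model, $y\in x$ means that the $y$-th binary digit of $x$ is $1$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{bmr} J. Baumgartner, J. Malitz, W. Reinhardt, Embedding trees in the rationals, \emph{Proc. Nat. Acad. Sci. USA} 67 (1970).

\bibitem{cantini} A. Cantini, Notes on formal theories of truth, \emph{Z. Math. Logik Grundlag. Math.} 35 (1989).

\bibitem{cn} L. Castaldo, C. Nicolai, On classical determinate truth, arXiv:2409.04316.

\bibitem{elw} A. Enayat, M. Łełyk, B. Wcisło, Truth and feasible reducibility, \emph{J. Symb. Log.} 85 (2020); arXiv:1902.00392.

\bibitem{fh} K. Fujimoto, V. Halbach, Classical determinate truth I, \emph{J. Symb. Log.} 89 (2024), 218--261.

\bibitem{halbach} V. Halbach, \emph{Axiomatic Theories of Truth}, Cambridge University Press, 2011.

\bibitem{kaufmann} M. Kaufmann, A rather classless model, \emph{Proc. Amer. Math. Soc.} 62 (1977).

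\bibitem{kaye} R. Kaye, \emph{Models of Peano Arithmetic}, Oxford University Press, 1991.

\bibitem{keisler} H. J. Keisler, Logic with the quantifier ``there exist uncountably many,'' \emph{Ann. Math. Logic} 1 (1970).

\bibitem{ks} R. Kossak, J. Schmerl, \emph{The Structure of Models of Peano Arithmetic}, Oxford University Press, 2006.

\bibitem{kw} R. Kossak, B. Wcisło, Disjunctions with stopping conditions, \emph{Bull. Symb. Log.} 27 (2021); arXiv:1810.07437.

\bibitem{kkl} H. Kotlarski, S. Krajewski, A. Lachlan, Construction of satisfaction classes for nonstandard models, \emph{Canad. Math. Bull.} 24 (1981).

\bibitem{lachlan} A. Lachlan, Full satisfaction classes and recursive saturation, \emph{Canad. Math. Bull.} 24 (1981).

\bibitem{lelyk} M. Łełyk, Model theory and proof theory of the global reflection principle, \emph{J. Symb. Log.} 88 (2023).

\bibitem{lw} M. Łełyk, B. Wcisło, Models of weak theories of truth, \emph{Arch. Math. Logic} 56 (2017); arXiv:1712.00471.

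\bibitem{pudlak} P. Pudlák, The lengths of proofs, in \emph{Handbook of Proof Theory}, Elsevier, 1998.

\bibitem{shelah} S. Shelah, Models with second order properties II. Trees with no undefined branches, \emph{Ann. Math. Logic} 14 (1978).

\bibitem{simpson} S. Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge University Press, 2009.

\bibitem{smith} S. Smith, Nonstandard definability, \emph{Ann. Pure Appl. Logic} 42 (1989).

\bibitem{wcislo_cd} B. Wcisło, Classical determinate truth without induction, arXiv preprint, August 2024.

\bibitem{wcislo_coll} B. Wcisło, Truth and collection, arXiv:2403.19367.

\bibitem{wl} B. Wcisło, M. Łełyk, Notes on bounded induction for the compositional truth predicate, \emph{Rev. Symb. Log.} 10 (2017); arXiv:1712.00470.

\end{thebibliography}

\end{document}
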